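\documentclass[a4paper,12pt,DIV=12]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newtheorem{assumption}{Assumptions}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\F}{\mathcal{F}_\beta}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{A short proof of the lower bound for the BCS functional with boundary conditions at infinity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the BCS free energy of an infinitely extended Fermi gas in a weak and slowly varying external potential, at a temperature just below the critical one. Deuchert showed that this energy, taken relative to a superfluid reference state, dominates the gradient term and the quartic term of a Ginzburg-Landau functional. We give a short, self-contained proof of his theorem. The external potential is handled by one Hilbert-Schmidt estimate and an algebraic identity, and it only has to be bounded and square integrable.
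\end{abstract}

\section{Introduction, set-up and main results}

\subsection{Introduction}

Bardeen, Cooper and Schrieffer (BCS) explained superconductivity by the formation of electron pairs \cite{BCS}. With a local pair interaction, their model also describes superfluidity in cold Fermi gases. Its translation-invariant version was analysed in \cite{HHSS}, and \cite{review} surveys the mathematical theory.

Gorkov \cite{Gorkov} argued that BCS theory reduces to Ginzburg-Landau theory near the critical temperature. Frank, Hainzl, Seiringer and Solovej \cite{FHSS} proved this for periodic systems in weak external fields. Later works cover degenerate pairing in the translation-invariant case \cite{FL}, magnetic fields with non-zero flux \cite{DHM1,DHM2} and critical points \cite{FHO}. All of them deal with translation-invariant or periodic systems.

A localised potential in an infinite sample calls for a different functional. Deuchert \cite{D} defined one by subtracting the free energy of a superfluid reference state, and he proved a lower bound of Ginzburg-Landau type for it. The main obstacle is that the energy controls the order parameter $\psi$ through $\nabla\psi$ and $|\psi|^2-1$, but gives no $L^2$-bound on $\psi-1$. The proof in \cite{D}, which is the only one we know of, overcomes this with weighted norms. It uses a series expansion of a function of the reference Hamiltonian, contour integral estimates for the reference state, and a bootstrap argument in which $|\psi|^2-1$ is split into high and low frequencies.

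In this work we prove the same theorem without these tools. We show that the terms containing the external potential add up to expressions that are controlled by the relative entropy, by the spectral gap and by $|\psi|^2-1$. Thus $\psi-1$ never has to be estimated.

\subsection{Set-up}

\subsubsection{BCS states and the translation-invariant BCS functional}

A BCS state is an operator on $L^2(\R^3)\oplus L^2(\R^3)$ that satisfies
\begin{equation}
\Gamma=\begin{pmatrix}\gamma&\alpha\\ \ol\alpha&1-\ol\gamma\end{pmatrix},\qquad 0\le\Gamma\le1,
\end{equation}
where the bar denotes complex conjugation of integral kernels. In particular, $\alpha(x,y)=\alpha(y,x)$. We put $\hat f(p)=\int e^{-ip\cdot x}f(x)\dd x$, so that $\hat f(-i\nabla)$ has the kernel $f(x-y)$. For a chemical potential $\mu\in\R$ and a temperature $T=\beta^{-1}>0$ let
\begin{equation}
k(p)=p^2-\mu,\qquad \varphi(x)=x\ln x+(1-x)\ln(1-x),\qquad \kappa_T(t)=\frac{t}{\tanh(t/2T)}.
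\end{equation}
With a pair potential $V\in L^{3/2}(\R^3)$, a translation-invariant state has the free energy density
\begin{equation}
\F^{ti}(\Gamma)=\int_{\R^3}\Big(k(p)\hat\gamma(p)+\frac T2\Tr_{\mathbb C^2}\varphi(\hat\Gamma(p))\Big)\frac{\mathrm{d}p}{(2\pi)^3}+\int_{\R^3}V(x)|\alpha(x)|^2\dd x.
\end{equation}
By \cite{HHSS}, this functional has a minimizer $\Gamma_0$, with entries $\gamma_0$ and $\alpha_0\in H^1(\R^3)$, and there is a critical temperature $T_c\ge0$ such that $\alpha_0\ne0$ precisely for $T<T_c$. If $T_c>0$, then zero is the lowest eigenvalue of $K^0_{T_c}+V$, where $K_T^0=\kappa_T(k(-i\nabla))$. The function $\alpha_0$ is even because $\Gamma_0$ is a BCS state, and the Euler-Lagrange equations are
\begin{equation}\label{EL}
\Gamma_0=\frac1{1+e^{\beta H_0}},\qquad
H_0(p)=\begin{pmatrix}k(p)&\hat\Delta_0(p)\\ \ol{\hat\Delta_0(p)}&-k(p)\end{pmatrix},\qquad \Delta_0=2V\alpha_0.
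\end{equation}
Let $E=(k^2+|\hat\Delta_0|^2)^{1/2}$, and denote by $K$ both the function $\kappa_T(E(p))$ and the corresponding Fourier multiplier (called $K_T^{\Delta_0}$ in \cite{D}). Since $H_0^2=E^2$, the off-diagonal entry of Eq.~\eqref{EL} is the gap equation
\begin{equation}\label{gap}
\hat\alpha_0=-\frac{\hat\Delta_0}{2K},\qquad\text{that is,}\qquad (K+V)\alpha_0=0.
\end{equation}
In the regime considered below, $\alpha_0$ is real up to a constant phase, see Lemma~\ref{lem:alpha}. As in \cite{D}, we choose it real. Then $\hat\alpha_0$ and $\hat\Delta_0$ are real and even.

\subsubsection{The BCS functional with boundary conditions at infinity}

We fix $D>0$ and set $T=T_c(1-Dh^2)$ with a small parameter $h>0$. Given an external potential $W$, the reference state of \cite{D} is $\Gamma_0^w=(1+e^{\beta H_0^w})^{-1}$, where
\begin{equation}
H_0^w=\begin{pmatrix}k(-ih\nabla)+h^2W&\hat\Delta_0(-ih\nabla)\\ \hat\Delta_0(-ih\nabla)&-k(-ih\nabla)-h^2W\end{pmatrix}.
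\end{equation}
We call its entries $\gamma_0^w$ and $\alpha_0^w$, and we write $\tilde\alpha(x,y)=\alpha_0^w(x,y)-h^{-3}\alpha_0((x-y)/h)$. The functional to be studied is
\begin{equation}\label{F}
\F(\Gamma,\Gamma_0^w)=\frac1{2\beta}\cH(\Gamma,\Gamma_0^w)+\int_{\R^6}V\Big(\frac{x-y}h\Big)\Big(|\alpha-\alpha_0^w|^2+2\re\big[(\alpha-\alpha_0^w)\ol{\tilde\alpha}\big]\Big)\dd(x,y),
\end{equation}
with the relative entropy
\begin{equation}
\cH(\Gamma,\Gamma')=\Tr\Big[\varphi(\Gamma)-\varphi(\Gamma')-\frac{\mathrm{d}}{\mathrm{d}s}\varphi\big(s\Gamma+(1-s)\Gamma'\big)\Big|_{s=0}\Big]\in[0,\infty].
\end{equation}
By \cite[Theorem~3]{DHS}, this agrees with the definition of Lewin and Sabin \cite{LS}. That is, if $P_n$ are finite rank projections increasing strongly to the identity, and if $\Gamma_n=P_n\Gamma P_n$ and $\Gamma_n'=P_n\Gamma'P_n$ are viewed as matrices on the range of $P_n$, then
\begin{equation}\label{Hlimit}
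\cH(\Gamma,\Gamma')=\lim_{n\to\infty}\Tr\big[\varphi(\Gamma_n)-\varphi(\Gamma_n')-\varphi'(\Gamma_n')(\Gamma_n-\Gamma_n')\big].
\end{equation}
The state $\Gamma$ is \emph{admissible} if $\cH(\Gamma,\Gamma_0^w)$ is finite. In this case $\alpha-\alpha_0^w$ and $\tilde\alpha$ are square integrable by Lemmas~\ref{lem:entropy} and \ref{lem:R}, so the integral in Eq.~\eqref{F} converges.

\subsection{Main results}

We work under the following hypotheses.

\begin{assumption}\label{ass1}
The potentials $V$ and $W$ are real and bounded, $V$ is even, and $(1+|x|)V$ and $W$ belong to $L^2(\R^3)$.
\end{assumption}

\begin{assumption}\label{ass2}
We have $T_c>0$, and the lowest eigenvalue $0$ of $K_{T_c}^0+V$ on $L^2(\R^3)$ is simple.
\end{assumption}

\begin{remark}
Assumptions~\ref{ass2} are those used in \cite{D}. Assumptions~\ref{ass1} are weaker than their counterpart there, which includes $V\in W^{1,\infty}$, $\hat V\in H^4$ and $W\in H^1\cap W^{1,\infty}$. They imply $V\in L^{3/2}$ by H\"older's inequality.
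\end{remark}

The order parameter $\psi$ and the remainder $\xi$ of an admissible state are defined by
\begin{align}
\psi(y)&=\|\alpha_0\|_{L^2(\R^3)}^{-2}\int_{\R^3}\alpha_0\Big(\frac{x-y}h\Big)\alpha(x,y)\dd x,\\
\alpha(x,y)&=h^{-3}\alpha_0\Big(\frac{x-y}h\Big)\frac{\psi(x)+\psi(y)}2+\xi(x,y).
\end{align}
For functions on $\R^6$ we use the norm $\|f\|_{H^1_h}^2=\|f\|_{L^2}^2+\|h\nabla_xf\|_{L^2}^2+\|h\nabla_yf\|_{L^2}^2$. The following statement contains \cite[Theorem~1]{D}.

\begin{theorem}\label{thm}
Let Assumptions~\ref{ass1} and \ref{ass2} hold and let $T=T_c(1-Dh^2)$ with $D>0$. There are positive constants $h_0,C_1,C_2,C$, depending only on $V,W,\mu$ and $D$, such that for $0<h\le h_0$ every admissible state with $\F(\Gamma,\Gamma_0^w)\le1$ satisfies
\begin{align}\label{main}
\F(\Gamma,\Gamma_0^w)\ge C_1\Big(&h\|\nabla\psi\|_{L^2(\R^3)}^2+h\big\||\psi|^2-1\big\|_{L^2(\R^3)}^2\\
&+\|\xi\|_{H_h^1}^2+\|\gamma-\gamma_0^w\|_{H_h^1}^2\Big)-C_2h.\nonumber
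\end{align}
If $\F(\Gamma,\Gamma_0^w)\le0$, we have in particular the a-priori bounds
\begin{equation}\label{apriori}
\|\nabla\psi\|_{L^2(\R^3)}+\big\||\psi|^2-1\big\|_{L^2(\R^3)}\le C,\qquad
\|\xi\|_{H_h^1}+\|\gamma-\gamma_0^w\|_{H_h^1}\le Ch^{1/2}.
\end{equation}
With the term containing $|\psi|^2-1$ omitted, Eq.~\eqref{main} holds for all admissible states.
\end{theorem}

\begin{remark}
The general framework of our proof is that of \cite[Section~5]{FHSS} and \cite{D}. From these papers we take the entropy inequality, the projection of $\alpha$ onto $\alpha_0$, the use of the spectral gap together with the symmetry of $\alpha$, and the idea of finding $|\psi|^2$ in $\alpha\ol\alpha$. Our proof departs from \cite{D} in three places. The external potential is treated by Lemma~\ref{lem:R} and Eq.~\eqref{change}, the gradient of $\psi$ is read off from Eq.~\eqref{gradient}, and the quartic term is read off from Eq.~\eqref{quartic}. No lemma of \cite{FHSS} or \cite{D} is assumed. From the literature on BCS theory we use only the facts recalled in the set-up.
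\end{remark}

\section{Proof of Theorem~\ref{thm}}

The proof has three steps. Step~1 identifies the positive terms at our disposal. Step~2 extracts the external potential from them, at the price of an error involving $|\psi|^2-1$. Step~3 bounds this function by the positive terms and concludes.

It is convenient to work in microscopic coordinates. Conjugation with the unitary map $f\mapsto h^{3/2}f(h\,\cdot)$ replaces a kernel $A(x,y)$ by $h^3A(hx,hy)$ and preserves the relative entropy. It turns $-ih\nabla$, $V((x-y)/h)$ and $h^{-3}\alpha_0((x-y)/h)$ into $-i\nabla$, $V(x-y)$ and $\alpha_0(x-y)$, and it turns the $H_h^1$-norm into the usual $H^1(\R^6)$-norm. We keep the names of all operators and put
\begin{equation}
w(x)=h^2W(hx),\qquad u(x)=\psi(hx),\qquad\Phi=|u|^2-1.
\end{equation}
Then $H_0^w=H_0+\sigma w$ with $\sigma=\operatorname{diag}(1,-1)$, and
\begin{equation}\label{scaling}
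\begin{aligned}
\|w\|_2&=h^{1/2}\|W\|_2,&\qquad h^2\|\nabla u\|_2^2&=h\|\nabla\psi\|_2^2,\\
\|w\|_\infty&=h^2\|W\|_\infty,&h^4\|\Phi\|_2^2&=h\big\||\psi|^2-1\big\|_2^2.
\end{aligned}
\end{equation}

For operators, $\|\cdot\|_2$ and $\langle\cdot,\cdot\rangle$ are the Hilbert-Schmidt norm and inner product, and $\|\cdot\|_\infty$ is the operator norm. We identify operators with their kernels and set $\|A\|_{H_x^1}^2=\|A\|_2^2+\|\nabla_xA\|_2^2$. This is equivalent to the $H^1(\R^6)$-norm if the kernel is symmetric or hermitian. Operators on $L^2(\R^3)$ act diagonally on $L^2(\R^3)\oplus L^2(\R^3)$. The symbols $\lesssim$, $\gtrsim$ and $\sim$ hide positive constants that do not depend on $h$ and $\Gamma$, and so do the letters $c$ and $C$. The parameter $h$ is always small, and in particular $T\ge T_c/2$.

The function $\kappa_T$ is even and satisfies
\begin{equation}\label{kappa}
\max\{2T,|t|\}\le\kappa_T(t)\le2T+|t|,\qquad 0<\kappa_T'(t)<1\quad\text{for }t>0.
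\end{equation}
The properties of $\alpha_0$ that we need are collected in the next lemma. They are of a known type, compare \cite[Theorem~2.10]{FL} and \cite[Section~4.6]{review}, and we prove them in the appendix.

\begin{lemma}\label{lem:alpha}
Up to a constant phase, $\alpha_0$ is real. We have $\|\alpha_0\|_2\sim h$, $\|\alpha_0*\alpha_0\|_2\gtrsim h^2$ and
\begin{equation}\label{alphabounds}
\|\alpha_0\|_{H^2}+\big\||x|\nabla\alpha_0\big\|_2+\|\hat\alpha_0\|_\infty+\|\hat\Delta_0\|_2+\|\hat\Delta_0\|_\infty\lesssim h.
\end{equation}
Moreover, $(f,(K+V)f)\gtrsim\|f\|_{H^1}^2$ for all $f\in H^1(\R^3)$ orthogonal to $\alpha_0$.
\end{lemma}

\subsection{Step 1: The relative entropy and the interaction term}

Let $K_w=\kappa_T(H_0^w)$ and
\begin{equation}
S=\Gamma-\tfrac12,\qquad S_w=\Gamma_0^w-\tfrac12,\qquad Q=S-S_w,\qquad X=S^2-S_w^2.
\end{equation}
The following inequality is due to \cite[Lemma~1]{FHSS}, a version without the last term appears in \cite{HLS}, and the extension to the whole space is \cite[Lemma~1]{D}. We follow the finite rank approximation of \cite{LS,D}. A power series yields the scalar inequality and also makes the passage to the limit immediate.

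\begin{lemma}\label{lem:entropy}
Every BCS state satisfies $\cH(\Gamma,\Gamma_0^w)\ge\beta\|K_w^{1/2}Q\|_2^2+\frac43\|X\|_2^2$.
\end{lemma}

\begin{proof}
For $|s|\le\frac12$ we have $\varphi(\frac12+s)=-\ln2+\sum_{m\ge1}c_ms^{2m}$ with $c_m=4^m/(2m(2m-1))$. In the identity
\[
s^{2m}-r^{2m}-2mr^{2m-1}(s-r)=mr^{2m-2}(s-r)^2+\big[s^{2m}-r^{2m}-mr^{2m-2}(s^2-r^2)\big]
\]
the bracket is non-negative by the convexity of $t\mapsto t^m$ on $[0,\infty)$, and for $m=2$ it equals $(s^2-r^2)^2$. Since $c_2=\frac43$, we obtain for $|r|<\frac12$
\[
\varphi(\tfrac12+s)-\varphi(\tfrac12+r)-\varphi'(\tfrac12+r)(s-r)\ge\sum_{m\ge1}mc_mr^{2m-2}(s-r)^2+\tfrac43(s^2-r^2)^2.
\]
Let $A_n=P_nSP_n$ and $B_n=P_nS_wP_n$. On the range of $P_n$ they have orthonormal eigenvectors $e_i$ and $f_j$ with eigenvalues $s_i$ and $r_j$. Here $|r_j|<\frac12$, because $\Gamma_0^w$ and $1-\Gamma_0^w$ are injective. We apply the scalar inequality to $(s_i,r_j)$, multiply by $|(e_i,f_j)|^2$ and sum (this is Klein's inequality). It follows that the trace in Eq.~\eqref{Hlimit}, with $\Gamma'=\Gamma_0^w$, is at least
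\[
\sum_{m\ge1}mc_m\|B_n^{m-1}(A_n-B_n)\|_2^2+\tfrac43\|A_n^2-B_n^2\|_2^2.
\]
Polynomials in $A_n$ and $B_n$ converge strongly, so Fatou's lemma gives
\[
\cH(\Gamma,\Gamma_0^w)\ge\sum_{m\ge1}mc_m\|S_w^{m-1}Q\|_2^2+\tfrac43\|X\|_2^2.
\]
Finally, $\sum_mmc_mr^{2m-2}=\varphi'(\frac12+r)/(2r)$ equals $\beta\kappa_T(t)$ at $r=-\frac12\tanh(\beta t/2)$. As $S_w=-\frac12\tanh(\beta H_0^w/2)$, the claim follows from the spectral theorem and monotone convergence.
\end{proof}

Next we turn to the interaction. Let $a=\hat\alpha_0(-i\nabla)$ and $\Lambda=\alpha-a$, and define $\eta$ and $\zeta$ by
\begin{equation}\label{decomp}
\alpha(x,y)=\alpha_0(x-y)u(y)+\eta(x,y)=u(x)\alpha_0(x-y)+\zeta(x,y).
\end{equation}
Then $\zeta(x,y)=\eta(y,x)$ and $\xi=(\eta+\zeta)/2$. The definition of $\psi$ says that
\begin{equation}\label{orth}
\int_{\R^3}\alpha_0(x-y)\eta(x,y)\dd x=0,\qquad\int_{\R^3}\alpha_0(x-y)\zeta(x,y)\dd y=0.
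\end{equation}

\begin{lemma}\label{lem:gradient}
If $\Lambda\in H^1(\R^6)$, then $u-1\in H^1(\R^3)$, $\Phi\in L^2(\R^3)$ and
\begin{gather}
\|K^{1/2}\Lambda\|_2^2+\int_{\R^6}V(x-y)|\Lambda|^2\dd(x,y)\gtrsim\|\eta\|_{H_x^1}^2,\label{coercive}\\
h\|\nabla u\|_2+\|\zeta\|_{H_x^1}+\|\xi\|_{H^1}\lesssim\|\eta\|_{H_x^1}.\label{gradbound}
\end{gather}
\end{lemma}

\begin{proof}
The function $u(y)-1=\|\alpha_0\|_2^{-2}\int\alpha_0(z)\Lambda(y+z,y)\dd z$ lies in $H^1(\R^3)\subset L^4(\R^3)$ by the Schwarz inequality. Hence $\Phi=|u-1|^2+2\re(u-1)\in L^2$, and $\eta,\zeta\in H^1(\R^6)$. For fixed $y$, the function $\Lambda(\cdot,y)$ is the sum of a multiple of the zero mode $\alpha_0(\cdot-y)$ of $K+V(\cdot-y)$ and of $\eta(\cdot,y)$, which is orthogonal to it. Lemma~\ref{lem:alpha} and an integration over $y$ give Eq.~\eqref{coercive}.

In the rest of this proof, $\alpha_0$ and $\nabla\alpha_0$ are evaluated at $x-y$. By Eq.~\eqref{decomp} we have $\alpha_0\,(u(x)-u(y))=\eta-\zeta$, and therefore
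\begin{equation}\label{diff}
\alpha_0\nabla u(x)+(\nabla\alpha_0)(u(x)-u(y))=\nabla_x\eta-\nabla_x\zeta.
\end{equation}
We multiply this by $\alpha_0$ and integrate over $y$. The second term on the left becomes $\int(\nabla\alpha_0)(\eta-\zeta)\dd y$, and differentiating Eq.~\eqref{orth} shows $\int\alpha_0\nabla_x\zeta\dd y=-\int(\nabla\alpha_0)\zeta\dd y$. Thus
\begin{equation}\label{gradient}
\|\alpha_0\|_2^2\,\nabla u(x)=\int_{\R^3}\big[\alpha_0\nabla_x\eta+(\nabla\alpha_0)(2\zeta-\eta)\big]\dd y.
\end{equation}
Since $\|\zeta\|_2=\|\eta\|_2$, the Schwarz inequality and Lemma~\ref{lem:alpha} imply $h\|\nabla u\|_2\lesssim\|\eta\|_{H_x^1}$. Because $\|u(\cdot+z)-u\|_2\le|z|\|\nabla u\|_2$, the $L^2(\R^6)$-norm of the left side of Eq.~\eqref{diff} is at most $(\|\alpha_0\|_2+\||z|\nabla\alpha_0(z)\|_2)\|\nabla u\|_2\lesssim h\|\nabla u\|_2$. This bounds $\nabla_x\zeta$, and then also the symmetric function $\xi=(\eta+\zeta)/2$.
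\end{proof}

\subsection{Step 2: Extraction of the external potential}

We compare $K_w$ with the scalar operator $L=K+w$. By Eq.~\eqref{kappa}, both are self-adjoint on $H^2$, and for small $h$ we have $K_w\ge2T$, $L\ge T$ and $L\sim1-\nabla^2$. Let
\begin{equation}
S_0=\Gamma_0-\tfrac12,\qquad G=\Gamma_0^w-\Gamma_0,\qquad N=S_0+\tfrac12\sigma=\begin{pmatrix}\gamma_0&a\\a&-\gamma_0\end{pmatrix}.
\end{equation}
The definition of $\kappa_T$ gives
\begin{equation}\label{KS}
KS_0=-\tfrac12H_0,\qquad K_wS_w=-\tfrac12H_0^w\qquad\text{on }H^2.
\end{equation}
The next lemma contains all that we need to know about the reference state. Its proof compares the squares of $K_w$ and $L$. The way back to the operators themselves is the classical integral formula for Sylvester's equation, see \cite[Section~VII.2]{Bhatia}, and \cite{vHA} for the resulting type of estimate for square roots.

\begin{lemma}\label{lem:R}
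The difference $R=K_w-L$ extends to a self-adjoint Hilbert-Schmidt operator, and
\begin{equation}\label{LG}
LG=-wN-RS_w,\qquad\|R\|_2+\|wN\|_2+\|LG\|_2\lesssim h^{1/2}.
\end{equation}
\end{lemma}

\begin{proof}
The Fourier multiplier $J=2KN=K\sigma-H_0$ has the entries $\pm(K-k)$ and $-\hat\Delta_0$. By Eq.~\eqref{kappa},
\[
0\le K-k\le|\hat\Delta_0|+\kappa_T(k)-k=|\hat\Delta_0|+\frac{2k}{e^{\beta k}-1}.
\]
So the symbol of $J$ is bounded in $L^2(\R^3)$, uniformly in $h$. The same is true for $N=J/(2K)$ and for $\rho=(H_0+i)^{-1}$, whose symbol has norm at most $(1+k^2)^{-1/2}$. From $\|wf(-i\nabla)\|_2=(2\pi)^{-3/2}\|w\|_2\|f\|_2$ we get
\begin{equation}\label{wJ}
\|wJ\|_2+\|wN\|_2+\|w\rho\|_2\lesssim h^{1/2}.
\end{equation}

We have $\kappa_T(t)^2=t^2+g(t)$ with the Schwartz function $g(t)=t^2/\sinh^2(t/2T)$. For $f\in H^2$ this gives
\begin{align*}
\|K_wf\|^2&=\|H_0f\|^2+(f,g(H_0^w)f)+2\re(\sigma H_0f,wf)+\|wf\|^2,\\
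\|Lf\|^2&=\|H_0f\|^2+(f,g(H_0)f)+2\re(Kf,wf)+\|wf\|^2.
\end{align*}
As $\sigma H_0-K=-\sigma J$, we find $K_w^2-L^2=M$ in the sense of quadratic forms on $H^2$, where
\[
M=g(H_0^w)-g(H_0)-\sigma wJ-(\sigma wJ)^*.
\]
With $g_1(t)=(t+i)g(t)$, the resolvent identity shows
\[
g(H_0^w)-g(H_0)=-g(H_0^w)\sigma w\rho+\big[g_1(H_0^w)-g_1(H_0)\big]\rho.
\]
Duhamel's formula gives $\|(e^{itH_0^w}-e^{itH_0})\rho\|_2\le|t|\|w\rho\|_2$, because $\rho$ commutes with $H_0$. By Fourier inversion, the last term therefore has Hilbert-Schmidt norm at most $\|w\rho\|_2\int|t\hat g_1(t)|\dd t$. The integral is bounded for $T\in[T_c/2,T_c]$, and Eq.~\eqref{wJ} yields $\|M\|_2\lesssim h^{1/2}$.

For $e,f\in H^2$ put $e_t=e^{-tK_w}e$ and $f_t=e^{-tL}f$. For $t>0$,
\[
\frac{\mathrm{d}}{\mathrm{d}t}\big[(K_we_t,f_t)-(e_t,Lf_t)\big]=-(K_we_t,K_wf_t)+(Le_t,Lf_t)=-(e_t,Mf_t).
\]
Integration over $(0,\infty)$ gives $R=\int_0^\infty e^{-tK_w}Me^{-tL}\dd t$, and hence $\|R\|_2\le\|M\|_2/(3T)$.

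Finally, $S_0$ and $S_w$ preserve $H^2$, and there Eq.~\eqref{KS} implies
\[
LS_w=-\tfrac12H_0-\tfrac12\sigma w-RS_w,\qquad LS_0=-\tfrac12H_0+wS_0.
\]
Subtracting, we obtain $G=-L^{-1}(wN+RS_w)$ on $H^2$, and by continuity everywhere. This proves Eq.~\eqref{LG}.
\end{proof}

From now on $\Gamma$ is admissible. Let $q=\gamma-\gamma_0$ and
\begin{equation}
Q_0=\Gamma-\Gamma_0=Q+G=\begin{pmatrix}q&\Lambda\\ \ol\Lambda&-\ol q\end{pmatrix}.
\end{equation}
By Lemmas~\ref{lem:entropy} and \ref{lem:R}, the operators $X$, $L^{1/2}Q$ and $L^{1/2}Q_0$ are Hilbert-Schmidt. Hence $q,\Lambda\in H^1(\R^6)$, Lemma~\ref{lem:gradient} applies, and
\begin{equation}
\cN=\big(\|q\|_{H_x^1}^2+\|\eta\|_{H_x^1}^2+\|X\|_2^2+h\big)^{1/2}
\end{equation}
is finite. We will bound the functional from below in terms of $\cN$.

Using $K_w=L+R$ and $Q=Q_0-G$, we write
\[
\|K_w^{1/2}Q\|_2^2=\|L^{1/2}Q_0\|_2^2-\|L^{1/2}G\|_2^2-2\re\langle Q,LG\rangle+\Tr[RQ^2].
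\]
By Eq.~\eqref{LG}, $-2\re\langle Q,LG\rangle=2\re\langle Q,wN\rangle+\Tr[R(S_wQ+QS_w)]$. Since $X=Q^2+S_wQ+QS_w$, the terms containing $R$ combine, and we arrive at the identity
\begin{align}\label{change}
\|K_w^{1/2}Q\|_2^2&=\|L^{1/2}Q_0\|_2^2+2\re\langle Q_0,wN\rangle+\Tr[RX]\\
&\qquad-\|L^{1/2}G\|_2^2-2\re\langle G,wN\rangle.\nonumber
\end{align}
Its second line is $O(h)$ by Lemma~\ref{lem:R}. The operators $K$, $w$, $\gamma_0$ and $a$ commute with complex conjugation, so the two rows of $Q_0$ contribute equally to the first two terms on the right:
\begin{equation}\label{components}
\tfrac12\|L^{1/2}Q_0\|_2^2+\re\langle Q_0,wN\rangle=\|L^{1/2}q\|_2^2+2\re\langle q,w\gamma_0\rangle+\|K^{1/2}\Lambda\|_2^2+I,
\end{equation}
where
\[
I=\langle\Lambda,w\Lambda\rangle+2\re\langle\Lambda,wa\rangle=\int_{\R^6}w(x)\big(|\alpha(x,y)|^2-\alpha_0(x-y)^2\big)\dd(x,y).
\]
This integral converges absolutely. We integrate over $y$ first and use Eqs.~\eqref{decomp} and \eqref{orth}. The result is
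\begin{equation}\label{I}
I=\|\alpha_0\|_2^2\int_{\R^3}w\,\Phi\dd x+\int_{\R^6}w(x)|\zeta(x,y)|^2\dd(x,y)\ge-Ch^{5/2}\|\Phi\|_2-Ch^2\|\eta\|_2^2.
\end{equation}

It remains to add the interaction. Since $\alpha-\alpha_0^w=\Lambda-\tilde\alpha$, the integral in Eq.~\eqref{F} equals
\begin{equation}\label{interaction}
\int_{\R^6}V(x-y)\big(|\Lambda|^2-|\tilde\alpha|^2\big)\dd(x,y)\ge\int_{\R^6}V(x-y)|\Lambda|^2\dd(x,y)-Ch,
\end{equation}
where we used that $\tilde\alpha$ is an entry of $G$. Lemma~\ref{lem:entropy} and Eqs.~\eqref{change}--\eqref{interaction} now give
\begin{align*}
\F(\Gamma,\Gamma_0^w)&\ge\|L^{1/2}q\|_2^2+\|K^{1/2}\Lambda\|_2^2+\int_{\R^6}V(x-y)|\Lambda|^2\dd(x,y)+\tfrac23T\|X\|_2^2\\
&\qquad-2\|w\gamma_0\|_2\|q\|_2-\tfrac12\|R\|_2\|X\|_2-Ch^{5/2}\|\Phi\|_2-Ch^2\|\eta\|_2^2-Ch.
\end{align*}
We apply Eq.~\eqref{coercive} in the first line and Lemma~\ref{lem:R} in the second, noting that $w\gamma_0$ is an entry of $wN$. For small $h$, the outcome of Step~2 is
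\begin{equation}\label{step2}
\F(\Gamma,\Gamma_0^w)\ge c\,\cN^2-Ch^{1/2}\big(\cN+h^2\|\Phi\|_2\big)-Ch.
\end{equation}

\subsection{Step 3: The quartic term and the a-priori estimates}

One more estimate is needed. It holds without any condition on the energy.

\begin{lemma}\label{lem:Phi}
Every admissible state satisfies $h^2\|\Phi\|_2\lesssim\cN+\cN^2$.
\end{lemma}

\begin{proof}
The upper left entry of $S^2-S_0^2=X+(S_w^2-S_0^2)$ is $(\gamma-\frac12)^2-(\gamma_0-\frac12)^2+\alpha\ol\alpha-a^2$. For operators of norm at most $\frac12$ we have $\|A^2-B^2\|_2\le\|A-B\|_2$, since $A^2-B^2=A(A-B)+(A-B)B$. Hence
\begin{equation}\label{aa}
\|\alpha\ol\alpha-a^2\|_2\le\|X\|_2+\|G\|_2+\|q\|_2\lesssim\cN.
\end{equation}
In operator notation, Eq.~\eqref{decomp} reads $\alpha=ua+\zeta$ and $\ol\alpha=\ol ua+\ol\zeta=a\ol u+\ol\eta$. Therefore
\[
a\ol\alpha=a\ol ua+a\ol\zeta=\ol ua^2+\Theta\qquad\text{with}\qquad\Theta=(\ol\zeta-\ol\eta)a+a\ol\zeta,
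\]
and $\alpha\ol\alpha=ua\ol\alpha+\zeta\ol\alpha$ becomes
\begin{equation}\label{quartic}
\alpha\ol\alpha-a^2=\Phi a^2+u\Theta+\zeta\ol\alpha.
\end{equation}
All products here are defined on $L^2$, because $a$ maps $L^2$ into $L^2\cap L^\infty$, $\Theta$ maps $L^2$ into $H^1$, and $u-1\in H^1$.

We consider the three terms on the right. By Lemma~\ref{lem:alpha},
\[
\|\Phi a^2\|_2=\|\Phi\|_2\|\alpha_0*\alpha_0\|_2\gtrsim h^2\|\Phi\|_2,
\]
and $\|\zeta\ol\alpha\|_2\le\|\zeta\|_2\le\cN$. Since $a$ commutes with $\nabla$ and $\|a\|_\infty\lesssim h$, Eq.~\eqref{gradbound} gives $\|\Theta\|_{H_x^1}\lesssim h\cN$. For $f\in H^1(\R^3)$, Sobolev's inequality implies
\[
\|uf\|_2^2\le\|f\|_2^2+\|\Phi\|_2\|f\|_4^2\lesssim(1+\|\Phi\|_2)\|f\|_{H^1}^2.
\]
We apply this to $f=\Theta(\cdot,y)$ and integrate over $y$ to get $\|u\Theta\|_2\lesssim(1+\|\Phi\|_2)^{1/2}h\cN$. Together with Eqs.~\eqref{aa} and \eqref{quartic}, these bounds show
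\[
h^2\|\Phi\|_2\lesssim\cN+\big(h^2\|\Phi\|_2\big)^{1/2}\cN.
\]
As $\|\Phi\|_2$ is finite, the claim follows.
\end{proof}

We insert Lemma~\ref{lem:Phi} into Eq.~\eqref{step2}. For small $h$ the error $Ch^{1/2}\cN^2$ is absorbed by the leading term, and $Ch^{1/2}\cN\le\frac c2\cN^2+C'h$. With new constants, every admissible state therefore satisfies
\begin{equation}\label{final}
\F(\Gamma,\Gamma_0^w)\ge c\,\cN^2-Ch.
\end{equation}
The operator $\gamma-\gamma_0^w$ is self-adjoint and differs from $q$ by an entry of $G$. So Lemmas~\ref{lem:gradient} and \ref{lem:R} give
\begin{equation}\label{three}
h^2\|\nabla u\|_2^2+\|\xi\|_{H^1}^2+\|\gamma-\gamma_0^w\|_{H^1}^2\lesssim\cN^2.
\end{equation}
In view of Eq.~\eqref{scaling}, this proves the last assertion of the theorem. If $\F(\Gamma,\Gamma_0^w)\le1$, then $\cN\lesssim1$ by Eq.~\eqref{final}, and Lemma~\ref{lem:Phi} yields $h^4\|\Phi\|_2^2\lesssim\cN^2$. Adding this to Eq.~\eqref{three} gives Eq.~\eqref{main}, of which Eq.~\eqref{apriori} is an immediate consequence. Theorem~\ref{thm} is proved.

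\appendix
\section{Properties of $\alpha_0$}

Here we derive Lemma~\ref{lem:alpha} from the gap equation and Assumptions~\ref{ass1} and \ref{ass2}.

\begin{proof}[Proof of Lemma~\ref{lem:alpha}]
Let $n=\|\alpha_0\|_2>0$. We first prove the norm bounds with $n$ in place of $h$. Since $K\gtrsim1+p^2$ and $V$ is bounded, Eq.~\eqref{gap} gives $\|\alpha_0\|_{H^2}\lesssim n$, and thus $\|\alpha_0\|_\infty\lesssim\|\hat\alpha_0\|_1\lesssim n$. Consequently,
\[
\|\hat\alpha_0\|_\infty\lesssim\|\hat\Delta_0\|_\infty\le2\|V\|_2\,n,\qquad
\|\hat\Delta_0\|_{H^1}\lesssim\|(1+|x|)V\|_2\|\alpha_0\|_\infty\lesssim n.
\]
By Eq.~\eqref{kappa} we have $|\nabla K|\le2|p|+|\nabla\hat\Delta_0|$ and $|\hat\Delta_0|\le K$. Differentiating Eq.~\eqref{gap} therefore gives $|p||\nabla\hat\alpha_0|\lesssim|\nabla\hat\Delta_0|+|\hat\Delta_0|$, so that $\||x|\nabla\alpha_0\|_2\lesssim n$. H\"older's inequality $\|\hat\alpha_0\|_2^3\le\|\hat\alpha_0\|_1\|\hat\alpha_0\|_4^2$ shows
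\begin{equation}\label{L4}
\|\alpha_0*\alpha_0\|_2\sim\|\hat\alpha_0\|_4^2\gtrsim n^2.
\end{equation}

To determine $n$, we write $K-K_{T_c}^0=A-B$ with the Fourier multipliers
\[
A=\kappa_T(E)-\kappa_T(k),\qquad B=\kappa_{T_c}(k)-\kappa_T(k).
\]
The quotient $\kappa_T(t)\kappa_T'(t)/t$ is a positive continuous function of $t/T\in(0,\infty)$, with the limits $\frac23$ at zero and $1$ at infinity. Hence $\kappa_T(E)^2-\kappa_T(k)^2\sim E^2-k^2$, which means $A\sim|\hat\Delta_0|^2/K=4K|\hat\alpha_0|^2$. Moreover, $\partial_T\kappa_T(t)=2(s/\sinh s)^2$ with $s=t/2T$. It follows that
\begin{equation}\label{AB}
|\hat\alpha_0(p)|^2\lesssim A(p)\lesssim n^2,\qquad h^2b(p)\le B(p)\lesssim h^2,
\end{equation}
with a strictly positive function $b$ that does not depend on $h$. From $K_{T_c}^0+V\ge0$ and Eqs.~\eqref{L4} and \eqref{AB} we obtain
\[
0=(\alpha_0,(K+V)\alpha_0)\ge(\alpha_0,(A-B)\alpha_0)\ge cn^4-Ch^2n^2.
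\]
Thus $n\lesssim h$ and $\|A-B\|_\infty\lesssim h^2$.

Let $\alpha_*$ be a normalised ground state of $K_{T_c}^0+V$. Since $V\in L^2$ is a relatively compact perturbation, the essential spectrum of this operator lies in $[2T_c,\infty)$. By Assumptions~\ref{ass2}, its quadratic form is then bounded below by some $2\delta>0$ on the orthogonal complement of $\alpha_*$. For small $h$, the form of $K+V$ is at least $\delta$ there. So the spectral subspace of $K+V$ for $(-\infty,\delta)$ has dimension at most one, and by Eq.~\eqref{gap} it is spanned by $\alpha_0$. Hence $K+V\ge0$, and $K+V\ge\delta$ on the orthogonal complement of $\alpha_0$. A convex combination of this bound with $K+V\ge c(1-\nabla^2)-\|V\|_\infty$ gives the last claim of the lemma.

The function $K$ is real and even, so $K+V$ commutes with complex conjugation. Its simple eigenfunction $\alpha_0$ is therefore real up to a phase. Finally,
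\[
0\le(\alpha_*,(K+V)\alpha_*)=(\alpha_*,(A-B)\alpha_*)\le Cn^2-ch^2
\]
by Eq.~\eqref{AB}, which shows $n\gtrsim h$.
\end{proof}

\end{document}
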